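\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor={blue},citecolor={blue},urlcolor={blue}}

\newcommand{\RS}{\mathsf{RS}}
\newcommand{\Space}{\mathsf{S}}
\newcommand{\Rone}[1]{\mathsf{R}^{\rightarrow}_{#1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\title{On the space complexity of finding a ruling set in a graph stream}
\author{Claude}
\date{Autonomous unpublished manuscript}

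\begin{document}

\maketitle

\begin{abstract}
A $\beta$-ruling set of a graph is an independent set that lies within distance $\beta$ of every vertex. For $\beta=1$ this is a maximal independent set, and for $\beta=2$ it is the undirected counterpart of a king in a tournament. Finding a maximal independent set in one pass over the edges is known to need quadratic space. For $\beta\geq 2$ there are subquadratic algorithms, and it has been open whether near-linear space is enough. We prove the following for randomized one-pass algorithms on $n$-vertex graphs whose edges arrive in adversarial order.
\begin{itemize}
    \item The space complexity of finding a $2$-ruling set is $\widetilde{\Theta}(n^{4/3})$. The new part is an $\Omega(n^{4/3})$ lower bound, which matches the algorithm of Assadi and Dudeja.
    \item For every constant $\beta$, finding a $\beta$-ruling set needs $\Omega\big(n^{1+1/(2\cdot 3^{\beta-1}-1)}\big)$ bits.
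    \item The least $\beta$ for which $n\cdot\mathrm{polylog}(n)$ bits suffice is $\Theta(\log\log n)$.
\end{itemize}
The lower bounds hold for one-way communication among $\beta+1$ players, whereas $\beta$ players can solve the problem with $n$-bit messages. As in the lower bound of Mande, Paraashar, Sanyal and Saurabh for kings, a player can select a hidden subinstance of another player's input, and force every solution to solve it. We nest $\beta$ such selections, each of which uses up one unit of distance.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the graph streaming model, the edges of an $n$-vertex graph arrive one by one, and an algorithm with limited memory must produce a solution once the last edge has passed. A central question is which problems have \emph{semi-streaming} algorithms, that is, algorithms that use $n\cdot\mathrm{polylog}(n)$ bits~\cite{FKMSZ05}.

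For the maximal independent set (MIS) problem this is well understood. One pass requires $\Omega(n^2)$ bits~\cite{ACK19,CDK19}, and with semi-streaming space the optimal number of passes is $\Theta(\log\log n)$~\cite{ACGMW15,AKNS24}.

The standard relaxation of an MIS, which comes from distributed computing~\cite{AGLP89}, is a \emph{$\beta$-ruling set}: an independent set $I$ such that every vertex is at distance at most $\beta$ from $I$. Let $\RS_{n,\beta}$ denote the task of finding one, and let $\Space(\RS_{n,\beta})$ denote its randomized one-pass space complexity. Konrad, Pemmaraju, Riaz and Robinson~\cite{KPRR19} showed that the relaxation helps, by giving an algorithm for $\beta=2$ with space $\widetilde{O}(n^{3/2})$ and better bounds for larger $\beta$. Assadi and Dudeja~\cite{AD21} improved these bounds, reaching $\widetilde{O}(n^{4/3})$ for $\beta=2$. We use the following form of the upper bound, and include a proof in Appendix~\ref{sec:appendix}.

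\begin{theorem}[see \cite{KPRR19,AD21}]\label{thm:known}
For all $n\geq 2$ and $\beta\geq 1$, $\;\Space(\RS_{n,\beta})=O\big(\beta\, n^{1+1/(2^\beta-1)}\log n\big)$.
\end{theorem}

Semi-streaming space does suffice for $\beta=2$ if the edges arrive in random order~\cite{AD21}, or if a constant number of passes is allowed~\cite{CKPU23}. These works leave open whether it suffices for a single pass in adversarial order. The lower bound in~\cite{AD21} concerns a variant in which the chosen vertices must be far apart from each other. To our knowledge, no superlinear lower bound on $\Space(\RS_{n,\beta})$ was known for any $\beta\geq 2$. Our first result settles the case $\beta=2$ up to a logarithmic factor.

\begin{theorem}\label{thm:two}
$\Space(\RS_{n,2})=\Omega(n^{4/3})$. Hence $\Space(\RS_{n,2})=\widetilde{\Theta}(n^{4/3})$.
\end{theorem}

Our second result rules out semi-streaming algorithms for every constant $\beta$, and for slowly growing $\beta$ as well.

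\begin{theorem}\label{thm:general}
For all sufficiently large $n$ and all integers $1\leq\beta\leq\frac14\log\log n$,
\[
\Space(\RS_{n,\beta})=\Omega\left(\beta^{-18}\, n^{1+1/(2\cdot 3^{\beta-1}-1)}\right),
\]
where the hidden constant is absolute.
\end{theorem}

Throughout this range the bound is $n\cdot 2^{\Omega(\sqrt{\log n})}$. On the other hand, Theorem~\ref{thm:known} gives space $O(n\log n\log\log n)$ for $\beta=\lceil\log\log n\rceil$. This yields the following corollary.

\begin{corollary}\label{cor:threshold}
The least $\beta=\beta(n)$ for which $\RS_{n,\beta}$ has a one-pass semi-streaming algorithm is $\Theta(\log\log n)$.
\end{corollary}

For constant $\beta$, the two bounds show that the space complexity is $n^{1+2^{-\Theta(\beta)}}$. We do not determine the exact exponent for $\beta\geq 3$.

\subsection{Sketch of proofs}\label{sec:sketch}

\subsubsection{Selecting a subinstance}

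A king in a tournament is a vertex that reaches all others in at most two steps. Mande, Paraashar, Sanyal and Saurabh~\cite{MPSS24} determined the two-party communication complexity of finding one. Their lower bound faces the same difficulty as ours: a solution always exists, there may be many, and paths of length two give many ways to avoid the hard part of the input. They take three copies of one player's tournament. The other player owns the edges between the copies, and uses them to select a set $S$ of vertices in such a way that every king is a copy of the king of the subtournament induced by $S$. The first player does not know $S$, and so cannot tell which part of the input matters.

Our last player does the same job. The graph consists of several copies of a gadget, and each copy has a small \emph{core} that the earlier players cannot predict. The last player joins all non-core vertices of different copies. An independent set can then use non-core vertices in only one copy, so in every other copy the core has to look after itself. This way of joining copies is the one used in the MIS lower bounds of~\cite{ACK19,CDK19}.

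A single selection cannot be enough, because two players can find a $2$-ruling set with one $n$-bit message (Observation~\ref{obs:few}). We therefore let every player after the first make a selection inside the inputs of the earlier players.

\subsubsection{Distance two}

Split the vertices into $k^2$ groups of size $2k$. The first player has a random bipartite graph in each group. The second player selects one vertex on each side of each group, and we call the rest of the group its \emph{block}. She adds complete bipartite graphs between random pairs of blocks. The third player selects two groups as the core.

The selected vertices are too far from the rest of the graph to be ruled from outside the core. So a solution must contain both selected vertices of some core group, or else meet both core blocks. The first option depends on one of the first player's $k^4$ bits, and the second depends on one of the second player's $\Theta(k^4)$ bits. Neither player knows which bit will matter, and $k^4=\Theta(n^{4/3})$.

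\subsubsection{Larger distances}

For general $\beta$ we choose nested random sets $A_1\supseteq\dots\supseteq A_\beta$ of centres. Player $j$ has a sparse random graph on $A_j$, and realizes each of its edges by completely joining the spheres of radius $j-1$ around the two endpoints. The core consists of the balls of radius $\beta-1$ around $\beta+1$ random centres.

A solution must meet each of these balls, and each ball has only $\beta$ layers. Hence two of the balls are met in the same layer, say layer $j$. We then plant one more edge in the graph of player $j$, between the two centres. This makes the solution invalid, but it hardly changes the distribution of a short message.

Two points need care. First, the spheres reveal neighbourhoods in the earlier graphs, which could expose the planted edge. We therefore define them in a \emph{skeleton}, of which only a random half is present in the input. Second, the balls used at each stage must be disjoint. Achieving this cubes the degree from one stage to the next, which is the origin of the base $3$ in Theorem~\ref{thm:general}.

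\subsection{Other results}

Both lower bounds are proved for one-way protocols with $\beta+1$ players. This number of players is the smallest possible.

\begin{observation}\label{obs:few}
With $\beta$ players, $\RS_{n,\beta}$ has a deterministic one-way protocol with $n$-bit messages.
\end{observation}

Theorem~\ref{thm:two} also applies to the directed generalization of kings. Every digraph has a \emph{quasi-kernel}, an independent set from which every vertex is reachable in at most two steps~\cite{CL74}. In a tournament this is just a king, and one pass with $O(n\log n)$ bits finds one by counting out-degrees. Replacing each undirected edge by two opposite arcs shows that general digraphs need $\Omega(n^{4/3})$ bits.

\section{Preliminaries}\label{sec:prelims}

Let $[n]=\{1,\dots,n\}$. Logarithms are to base $2$, and $\widetilde{O}$ and $\widetilde{\Theta}$ hide factors polylogarithmic in $n$. Graphs are simple and undirected. A \emph{$p$-random subset} of a finite set contains each element independently with probability $p$. We write $\TV$ for the total variation distance between the laws of two random variables.

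\subsection{Streaming and communication complexity}

A one-pass algorithm with space $S$ reads each edge of a graph on $[n]$ once, and is in one of $2^S$ states between edges. It has free access to a random string, and computes its output from its final state. For every graph and every order of its edges, the output must be correct with probability at least $2/3$.

In a \emph{one-way protocol with $q$ players}, each player holds a set of edges on $[n]$, and all players share a random string. For $j<q$, player $j$ sends one message to player $j+1$, based on her own edges and the message she received. Player $q$ produces the output. The protocol is defined on all inputs. Whenever the edge sets are pairwise disjoint, the output must be correct for their union with probability at least $2/3$. The cost is the least $S$ such that every message takes at most $2^S$ values, and $\Rone{q}(\RS_{n,\beta})$ is the minimum cost of a protocol for $\RS_{n,\beta}$.

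The players can simulate a streaming algorithm by passing on its state, with arbitrary behaviour if an edge is repeated. Thus, for every $q$,
\begin{equation}\label{eq:simulation}
\Space(\RS_{n,\beta})\geq \Rone{q}(\RS_{n,\beta}).
\end{equation}

\subsection{Planting one element}

The next lemma is a variant of the usual information-theoretic lower bound for Indexing. It says that a short message about a random set $R$ does not notice one additional element, even to a receiver who knows that element and a superset $F$ of the original set.

\begin{lemma}\label{lem:plant}
Let $\Omega$ be a nonempty finite set, let $0<p<1$, and let $f$ be a function on the subsets of $\Omega$ that takes at most $2^S$ values. Let $F$ be a $p$-random subset of $\Omega$, let $R$ be a uniformly random subset of $F$, and let $e\in\Omega$ be uniform and independent of $(F,R)$. Then
\[
\TV\Big(\big(e,F,f(R)\big),\ \big(e,F,f(R\cup\{e\})\big)\Big)\leq 2p+\sqrt{\frac{2S}{p|\Omega|}}.
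\]
\end{lemma}

\begin{proof}
Put $F'=F\cup\{e\}$. For $x\in U\subseteq\Omega$ we have
\[
\Pr[e=x,\ F'=U]=\frac{p^{|U|-1}(1-p)^{|\Omega|-|U|}}{|\Omega|}.
\]
So $e$ is uniform in $F'$ given $F'$. Summing over all $x$ and $U$ also gives $\EE[1/|F'|]\leq 1/(p|\Omega|)$.

Fix $U$. Let $X\in\{0,1\}^U$ be uniform, viewed as a subset of $U$, and let $Y=f(X)$. The bits of $X$ are independent, so $\sum_{x\in U}I(X_x;Y)\leq H(Y)\leq S$. By Pinsker's inequality, the laws of $Y$ given $X_x=0$ and given $X_x=1$ are at distance at most $\sqrt{2I(X_x;Y)}$. These are exactly the laws of $f(R\setminus\{e\})$ and of $f(R\cup\{e\})$ given $e=x$ and $F'=U$. Averaging with Jensen's inequality,
\[
\TV\Big(\big(e,F'\setminus\{e\},f(R\setminus\{e\})\big),\ \big(e,F'\setminus\{e\},f(R\cup\{e\})\big)\Big)\leq \sqrt{2S\cdot\EE[1/|F'|]}\leq\sqrt{\frac{2S}{p|\Omega|}}.
\]
Each of these two triples equals the corresponding triple in the statement unless $e\in F$, which has probability $p$.
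\end{proof}

\section{From gadgets to communication lower bounds}\label{sec:gadgets}

Both of our constructions fit the following description.

\begin{defi}[Gadget]\label{def:gadget}
A \emph{$\beta$-stage gadget} on a vertex set $V$ is a random experiment with these parts.
\begin{itemize}
    \item \textbf{Layout.} First a random sequence $\Lambda=(H_1,F_1,\dots,H_\beta,F_\beta,H_{\beta+1})$ is drawn. The prefix $\Lambda_j=(H_1,F_1,\dots,H_j)$ determines a finite set $\Omega_j$. Given $\Lambda_j$, the set $F_j$ is a $p_j$-random subset of $\Omega_j$, where $p_j$ is a fixed number. The $H_j$ record any other random choices.
    \item \textbf{Edges.} Given the layout, a uniformly random subset $R_j\subseteq F_j$ is drawn independently for each $j$. The edges of stage $j$ form a set $E_j=\varphi_j(\Lambda_j,R_j)$ of pairs in $V$. Here $\varphi_j(\Lambda_j,\cdot)$ is a fixed map defined on all subsets of $\Omega_j$.
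    \item \textbf{Tests.} There are $T$ tests, and each test $\tau$ has a fixed stage $j(\tau)$. The layout determines an element $e_\tau\in\Omega_{j(\tau)}$ and two sets $X_\tau,Y_\tau\subseteq V$. To \emph{plant} $\tau$ is to use $R_{j(\tau)}\cup\{e_\tau\}$ in place of $R_{j(\tau)}$, changing nothing else. A set \emph{triggers} $\tau$ if it meets both $X_\tau$ and $Y_\tau$.
    \item \textbf{Core.} The layout determines a set $Z\subseteq V$. Some layouts are designated as \emph{good}.
\end{itemize}
The gadget has \emph{weight} $W$ if the following hold.
\begin{enumerate}
    \item[(P1)] For every test $\tau$, with $j=j(\tau)$, the element $e_\tau$ is uniform in $\Omega_j$ given $(\Lambda_j,F_j)$.
    \item[(P2)] For all $j$ we have $p_j\leq 1/(200T)$ and $p_j|\Omega_j|\geq W$. The layout is good with probability at least $1-1/(200T)$.
    \item[(P3)] If the layout is good and at most one test is planted, then $E_1,\dots,E_\beta$ are pairwise disjoint. If moreover $\tau$ is planted, their union contains every pair with one end in $X_\tau$ and the other in $Y_\tau$.
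    \item[(P4)] Suppose that the layout is good and nothing is planted. Let $G$ be a graph on a superset of $V$ that induces $E_1\cup\dots\cup E_\beta$ on $V$, and in which no vertex of $Z$ has a neighbour outside $V$. Then every $\beta$-ruling set $I$ of $G$ with $I\cap V\subseteq Z$ triggers some test.
\end{enumerate}
\end{defi}

\begin{lemma}\label{lem:reduction}
Suppose there is a $\beta$-stage gadget on $N$ vertices with $T$ tests and weight $W$. Then for all $n\geq 4TN$,
\[
\Rone{\beta+1}(\RS_{n,\beta})\geq \frac{W}{800\,T^2}.
\]
\end{lemma}

\begin{proof}
Consider a protocol of cost $S$, and let $I$ denote its output. Put $t=3T+1\leq 4T$. Take $t$ independent copies of the gadget, on disjoint sets $V_1,\dots,V_t\subseteq[n]$ and with cores $Z_1,\dots,Z_t$. Any remaining vertices are isolated. For each copy $h$, independently choose a uniformly random test $\tau_h$.

For $0\leq h\leq t$, define the experiment $\cD_h$ as follows. The tests $\tau_1,\dots,\tau_h$ are planted in their respective copies, and nothing is planted in the other copies. Player $j\leq\beta$ receives the edges of stage $j$ of all copies. Player $\beta+1$ receives all pairs between $V_i\setminus Z_i$ and $V_{i'}\setminus Z_{i'}$, for all $i\neq i'$.

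Let $\cE$ be the event that all $t$ layouts are good and that $I$ triggers $\tau_h$ in at least one copy $h$. By (P3), the players' edge sets are disjoint whenever all layouts are good.

\paragraph*{Everything planted.} Under $\cD_t$, the event $\cE$ implies by (P3) that $I$ is not independent. Hence $\Pr_{\cD_t}[\cE]\leq 1/3$.

\paragraph*{Nothing planted.} Under $\cD_0$, all layouts are good with probability at least $1-t/(200T)\geq 0.98$. So with probability at least $0.98-1/3>0.64$, all layouts are good and $I$ is a $\beta$-ruling set. In that case $I$ meets $V_h\setminus Z_h$ for at most one $h$, because of the edges of the last player. By (P4), $I$ triggers some test in each of the other copies, and there are at least $3T$ of them. Under $\cD_0$ the choices $\tau_1,\dots,\tau_t$ are independent of the layouts, the inputs and the output. Therefore
\[
\Pr_{\cD_0}[\cE]\geq 0.64\left(1-(1-1/T)^{3T}\right)\geq 0.64\cdot 0.95>0.6.
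\]

\paragraph*{One step.} We compare $\cD_{h-1}$ with $\cD_h$. Fix the shared random string, the tests $\tau_1,\dots,\tau_t$, and all randomness of the copies other than $h$. Let $j=j(\tau_h)$ and $e=e_{\tau_h}$. In copy $h$, also fix $\Lambda_j$ and $R_1,\dots,R_{j-1}$.

The inputs of the first $j-1$ players are now fixed, and are the same in both experiments. So there is a function $f$ with at most $2^S$ values such that the message of player $j$ is $f(R_j)$ under $\cD_{h-1}$ and $f(R_j\cup\{e\})$ under $\cD_h$. By (P1), the triple $(e,F_j,R_j)$ is distributed as in Lemma~\ref{lem:plant}.

Given $(e,F_j)$, the rest of the layout of copy $h$ and the sets $R_{j+1},\dots,R_\beta$ are independent of $R_j$. They have the same conditional law in both experiments. Together with the message of player $j$, they determine whether $\cE$ holds. Lemma~\ref{lem:plant} and (P2) thus give
\[
\left|\Pr_{\cD_{h-1}}[\cE]-\Pr_{\cD_h}[\cE]\right|\leq \frac{1}{100T}+\sqrt{\frac{2S}{W}}.
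\]

Summing over $h$, we obtain $0.6-1/3\leq 0.04+4T\sqrt{2S/W}$. Hence $\sqrt{2S/W}\geq 1/(20T)$, which is the claimed bound.
\end{proof}

\section{Space complexity of $\RS_{n,2}$}\label{sec:two}

\subsection{A gadget with two stages}

\begin{defi}\label{def:two}
Let $k\geq 2$ and $p_1=p_2=1/1800$. The vertex set is the disjoint union of $k^2$ \emph{groups}. Group $g$ consists of two sides $U_g$ and $U'_g$, of $k$ vertices each.
\begin{itemize}
    \item \textbf{Stage 1.} The choice $H_1$ is trivial. The set $\Omega_1$ consists of all pairs $\{u,u'\}$ with $u\in U_g$ and $u'\in U'_g$ for some $g$. The edge set is $E_1=R_1$.
    \item \textbf{Stage 2.} The choice $H_2$ consists of independent uniform vertices $c_g\in U_g$ and $c'_g\in U'_g$, for every $g$. The \emph{block} of $g$ is $B_g=(U_g\cup U'_g)\setminus\{c_g,c'_g\}$. The set $\Omega_2$ consists of all pairs of distinct groups. For each $\{g,g'\}\in R_2$, the set $E_2$ contains all pairs between $B_g$ and $B_{g'}$.
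    \item \textbf{Core.} The choice $H_3$ is a uniformly random ordered pair $(g_1,g_2)$ of distinct groups, and $Z$ is the union of these two groups.
    \item \textbf{Tests.} For $i\in\{1,2\}$, test $i$ has stage $1$, element $e_i=\{c_{g_i},c'_{g_i}\}$, and sets $X_i=\{c_{g_i}\}$ and $Y_i=\{c'_{g_i}\}$. Test $3$ has stage $2$, element $e_3=\{g_1,g_2\}$, and sets $X_3=B_{g_1}$ and $Y_3=B_{g_2}$.
\end{itemize}
The choices $H_2$ and $H_3$ are independent of everything before them. A layout is good if $e_1,e_2\notin F_1$ and $e_3\notin F_2$.
\end{defi}

\begin{lemma}\label{lem:two}
The gadget of Definition~\ref{def:two} has $2k^3$ vertices, $3$ tests and weight $k^4/7200$.
\end{lemma}

\begin{proof}
Each of $e_1,e_2$ is a uniform pair in a uniform group, and is independent of $F_1$. The pair $e_3$ is uniform and independent of $(F_1,H_2,F_2)$. This gives (P1).

We have $|\Omega_1|=k^4$ and $|\Omega_2|=\binom{k^2}{2}\geq k^4/4$. The layout fails to be good with probability at most $3/1800=1/(200\cdot 3)$. This gives (P2).

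Edges of stage $1$ lie inside groups, and edges of stage $2$ lie between groups. Planting $\tau$ adds all pairs between $X_\tau$ and $Y_\tau$. This gives (P3).

For (P4), let $G$ and $I$ be as in that property, and let $g\in\{g_1,g_2\}$. We list the vertices within distance $2$ of $c_g$.
\begin{itemize}
    \item The vertex $c_g$ has no edges of stage $2$, has no neighbours outside $V$, and is not adjacent to $c'_g$. So all its neighbours lie in $U'_g\cap B_g$.
    \item A vertex of $U'_g\cap B_g$ has neighbours only in $U_g$ and in the blocks of groups $g'$ with $\{g,g'\}\in R_2$. Since $e_3\notin F_2$, these blocks lie in $V\setminus Z$, and so they do not meet $I$.
\end{itemize}
Thus $I$ contains $c_g$ or meets $B_g$. Symmetrically, $I$ contains $c'_g$ or meets $B_g$. If $I$ misses $B_{g_i}$ for some $i\in\{1,2\}$, it therefore triggers test $i$. Otherwise it triggers test $3$.
\end{proof}

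\subsection{Proof of Theorem~\ref{thm:two}}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $k=\lfloor (n/24)^{1/3}\rfloor$, so that $n\geq 4\cdot 3\cdot 2k^3$. By Lemmas~\ref{lem:reduction} and~\ref{lem:two} and inequality~\eqref{eq:simulation},
\[
\Space(\RS_{n,2})\geq\Rone{3}(\RS_{n,2})=\Omega(k^4)=\Omega(n^{4/3}).
\]
The upper bound is the case $\beta=2$ of Theorem~\ref{thm:known}.
\end{proof}

\section{Space complexity of $\RS_{n,\beta}$}\label{sec:general}

In the gadget above, $c_g$ and $c'_g$ are typically joined by a path of length $3$, so one of them can rule the other once $\beta\geq 3$. We avoid such shortcuts by using sparse random graphs at every stage.

\subsection{A gadget with $\beta$ stages}

Let $\beta$ and $k$ be positive integers. For $j\in[\beta]$, define
\[
\mu=100\beta^3,\qquad d_j=\frac{(\mu k)^{3^{j-1}}}{\mu},\qquad M=(\mu k)^{2\cdot 3^{\beta-1}},\qquad N_j=\frac{M}{d_j},\qquad p_j=\frac{d_j}{N_j}.
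\]
The numbers $d_j$ and $N_j$ are integers, and $d_1=k$. We will use the relations
\begin{equation}\label{eq:params}
d_{j+1}=\mu^2d_j^3,\qquad \frac{N_{j+1}}{N_j}=\frac{1}{\mu^2d_j^2},\qquad N_\beta=\mu^2d_\beta,\qquad p_j\leq\frac{1}{\mu^2}.
\end{equation}

\begin{defi}\label{def:general}
Let $|V|=N_1$. Let $A_1=V$, and for $j\geq 2$ let $A_j$ be a uniformly random $N_j$-element subset of $A_{j-1}$. Let $(c_0,\dots,c_\beta)$ be a uniformly random tuple of distinct elements of $A_\beta$. These choices do not depend on the sets $F_j$. We put $H_j=A_j$ for $j\leq\beta$ and $H_{\beta+1}=(c_0,\dots,c_\beta)$. The set $\Omega_j$ consists of all pairs in $A_j$, so that $F_j$ is a random graph on $A_j$.

We define \emph{skeleton} graphs $\Gamma_0\subseteq\Gamma_1\subseteq\dots\subseteq\Gamma_\beta$ on $V$, starting with the empty graph $\Gamma_0$. Stage $j$ is as follows.
\begin{itemize}
    \item For $c\in V$, the \emph{ball} $B_j(c)$ is the set of vertices at distance at most $j-1$ from $c$ in $\Gamma_{j-1}$. The \emph{layer} $L_j(c)$ is the set of those at distance exactly $j-1$.
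    \item Every vertex is \emph{active at stage $1$}. For $j\geq 2$, a vertex $c\in A_j$ is \emph{active at stage $j$} if it was active at stage $j-1$, and $B_j(c)$ is disjoint from $B_j(c')$ for every other $c'\in A_j$ that was active at stage $j-1$.
    \item For $P\subseteq\Omega_j$, let $\varphi_j(\Lambda_j,P)$ be the set of all pairs $\{x,y\}\notin\Gamma_{j-1}$ such that $x\in L_j(c)$ and $y\in L_j(c')$, for some $\{c,c'\}\in P$ whose ends are both active at stage $j$.
    \item Put $\Gamma_j=\Gamma_{j-1}\cup\varphi_j(\Lambda_j,F_j)$ and $E_j=\varphi_j(\Lambda_j,R_j)$.
\end{itemize}
The core is $Z=B_\beta(c_0)\cup\dots\cup B_\beta(c_\beta)$. There is one test for each $j\in[\beta]$ and each $0\leq a<b\leq\beta$. It has stage $j$, element $\{c_a,c_b\}$, and sets $L_j(c_a)$ and $L_j(c_b)$.

A layout is good if $c_0,\dots,c_\beta$ are all active at stage $\beta$, and no edge of $\Gamma_\beta$ joins $B_\beta(c_a)$ to $B_\beta(c_b)$ for $a\neq b$.
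\end{defi}

The skeletons, balls and layers depend only on the layout. In particular, planting a test does not affect them. The balls $B_j(c)$ of the vertices that are active at stage $j$ are pairwise disjoint. Let $Q_j$ be the simple graph obtained from $\Gamma_j$ by contracting each of these balls to a single node.

\begin{claim}\label{claim:layers}
If $c$ is active at stage $j$, then for every $i\leq j$, the layer $L_i(c)$ is the set of vertices at distance exactly $i-1$ from $c$ in $\Gamma_j$. In particular, $B_j(c)=L_1(c)\cup\dots\cup L_j(c)$, and the ball of radius $j$ around $c$ in $\Gamma_j$ consists of $B_j(c)$ and its neighbours.
\end{claim}

\begin{proof}
We use induction on $j$. The statement about $L_i(c)$ holds with $\Gamma_{j-1}$ in place of $\Gamma_j$: for $i<j$ by the induction hypothesis, and for $i=j$ by definition. The active balls are disjoint, so an edge of $\Gamma_j\setminus\Gamma_{j-1}$ can touch $B_j(c)$ only in $L_j(c)$. Hence no path of length at most $j-1$ that starts at $c$ uses such an edge.
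\end{proof}

\begin{claim}\label{claim:sizes}
Suppose that $F_i$ has maximum degree at most $2d_i$ for every $i\leq j$. Then:
\begin{itemize}
    \item $\Gamma_{j-1}$ has maximum degree at most $\sqrt{d_j}$, and $|B_j(c)|\leq\sqrt{d_j}$ for every $c$ that is active at stage $j$;
    \item $Q_j$ has maximum degree at most $3d_j$.
\end{itemize}
\end{claim}

\begin{proof}
The first bullet is clear for $j=1$. Assume it for $j$, and assume the degree bound for $F_j$. A vertex lies in at most one active layer of stage $j$, so its degree in $\Gamma_j$ is at most $\sqrt{d_j}+2d_j\sqrt{d_j}$.

Now let $c$ be active at stage $j$. The ball $B_j(c)$ has at most $\sqrt{d_j}\cdot\sqrt{d_j}=d_j$ neighbours through edges of $\Gamma_{j-1}$. Its other neighbours lie in at most $2d_j$ active layers. By Claim~\ref{claim:layers},
\[
|B_{j+1}(c)|\leq\sqrt{d_j}+d_j+2d_j\sqrt{d_j}.
\]
Both this bound and the degree bound are at most $4d_j^{3/2}\leq\mu d_j^{3/2}=\sqrt{d_{j+1}}$. This proves the first bullet for $j+1$.

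The same count shows that a contracted ball has at most $d_j+2d_j$ neighbours in $Q_j$. A vertex outside all active balls has only edges of $\Gamma_{j-1}$, and so has at most $\sqrt{d_j}$ neighbours. This proves the second bullet.
\end{proof}

\begin{claim}\label{claim:good}
The layout fails to be good with probability at most $\beta N_1e^{-k/3}+13\beta^2/\mu^2$.
\end{claim}

\begin{proof}
A degree in $F_j$ is binomial with mean at most $d_j$, and $d_j\geq k$. By the Chernoff bound and a union bound, the probability that some $F_j$ has a degree above $2d_j$ is at most $\beta N_1e^{-k/3}$. We bound the remaining ways to fail.

Fix $j<\beta$ and $0\leq a\leq\beta$, and condition on $\Lambda_j$, $F_j$ and $c_a$. Suppose that the hypothesis of Claim~\ref{claim:sizes} holds for $j$, and that $c_a$ is active at stage $j$. Let $c'$ be another vertex that is active at stage $j$. If $B_{j+1}(c')$ meets $B_{j+1}(c_a)$, then by Claim~\ref{claim:layers} their nodes are within distance $2$ in $Q_j$. There are at most $9d_j^2$ such vertices $c'$. Under our conditioning, $A_{j+1}\setminus\{c_a\}$ is a uniform subset of $A_j\setminus\{c_a\}$ of size $N_{j+1}-1$. So each $c'$ lies in $A_{j+1}$ with probability at most $N_{j+1}/N_j$. By~\eqref{eq:params}, the vertex $c_a$ fails to be active at stage $j+1$ with probability at most $9/\mu^2$.

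Next fix $a<b$, and condition on $\Lambda_\beta$, $F_\beta$ and $c_a$. Suppose that the hypothesis of Claim~\ref{claim:sizes} holds for $\beta$, and that $c_a$ is active at stage $\beta$. The vertex $c_b$ is uniform in $A_\beta\setminus\{c_a\}$. So the probability that it is active and that the two nodes are adjacent in $Q_\beta$ is at most $3d_\beta/(N_\beta-1)\leq 4/\mu^2$.

There are $(\beta-1)(\beta+1)\leq\beta^2$ events of the first kind and $\binom{\beta+1}{2}\leq\beta^2$ of the second kind. The claim follows by a union bound.
\end{proof}

\begin{lemma}\label{lem:general}
If $\beta N_1e^{-k/3}\leq 1/(400\beta^3)$, then the gadget of Definition~\ref{def:general} has $T\leq\beta^3$ tests and weight $M/4$.
\end{lemma}

\begin{proof}
The number of tests is $T=\beta\binom{\beta+1}{2}\leq\beta^3$.

Given $(\Lambda_j,F_j)$, the later choices are invariant under permutations of $A_j$. So $\{c_a,c_b\}$ is a uniform pair in $A_j$, which gives (P1).

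We have $p_j\leq 1/\mu^2\leq 1/(200T)$ and $p_j|\Omega_j|=d_j(N_j-1)/2\geq M/4$. Since $13\beta^2/\mu^2\leq 1/(400\beta^3)$, Claim~\ref{claim:good} completes (P2).

If nothing is planted, then $E_j\subseteq\Gamma_j\setminus\Gamma_{j-1}$, so the stages are disjoint. Suppose that the layout is good and that the test indexed by $(j,a,b)$ is planted. Both $c_a$ and $c_b$ are active at stage $j$. By Claim~\ref{claim:layers}, their layers $L_j(c_a)$ and $L_j(c_b)$ lie in $B_\beta(c_a)$ and $B_\beta(c_b)$, so no pair between these layers is in $\Gamma_\beta$. Planting therefore adds all these pairs to $E_j$, and none of them occurs in another stage. This gives (P3).

Finally, let $G$ and $I$ be as in (P4). Fix $a$, and let $c_a=v_0,v_1,\dots,v_\ell$ be a path in $G$ with $\ell\leq\beta$ and $v_\ell\in I$. Every edge of $G$ that touches $Z$ belongs to $\Gamma_\beta$. By Claim~\ref{claim:layers} and induction on $i$, we have $v_i\in B_\beta(c_a)$ for all $i\leq\min\{\ell,\beta-1\}$. So $v_\ell$ lies in $B_\beta(c_a)$ or is adjacent to it in $\Gamma_\beta$. In either case $v_\ell\in I\cap V\subseteq Z$. As the layout is good, $v_\ell$ cannot lie in the ball of another $c_b$. Hence $v_\ell\in B_\beta(c_a)$.

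We have shown that for each of the $\beta+1$ values of $a$, the set $I$ meets $L_j(c_a)$ for some $j\in[\beta]$. Two values of $a$ share the same $j$, and $I$ triggers the corresponding test. This gives (P4).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $r=2\cdot 3^{\beta-1}-1$, so that $N_1=\mu(\mu k)^r$ and $M=(\mu k)^{r+1}$. Choose the largest integer $k$ with $4\beta^3N_1\leq n$. Then
\[
\big(\mu(k+1)\big)^r>\frac{n}{400\beta^6}.
\]
Since $\beta\leq\frac14\log\log n$, we have $r\leq 3^\beta\leq(\log n)^{0.4}$. It follows that $k\geq 2^{\sqrt{\log n}}$ once $n$ exceeds an absolute constant. For such $n$, the hypothesis of Lemma~\ref{lem:general} holds and $k\geq r+1$. Therefore
\[
M=\left(\frac{k}{k+1}\right)^{r+1}\big(\mu(k+1)\big)^{r+1}\geq\frac13\left(\frac{n}{400\beta^6}\right)^{1+1/r}=\Omega\big(\beta^{-12}n^{1+1/r}\big).
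\]
By Lemmas~\ref{lem:reduction} and~\ref{lem:general} and inequality~\eqref{eq:simulation},
\[
\Space(\RS_{n,\beta})\geq\Rone{\beta+1}(\RS_{n,\beta})\geq\frac{M}{3200\beta^6}=\Omega\big(\beta^{-18}n^{1+1/r}\big).\qedhere
\]
\end{proof}

\appendix

\section{Appendix}\label{sec:appendix}

\subsection{The upper bound}

We prove Theorem~\ref{thm:known} by the hierarchical sampling method of~\cite{KPRR19,AD21}. We claim no novelty here.

\begin{algorithm}[h]
\begin{algorithmic}[1]
\State $K\gets n^{1/(2^\beta-1)}$ and $U_1\gets[n]$
\State For $i=1,\dots,\beta-1$, let $U_{i+1}$ be a $K^{-2^{i-1}}$-random subset of $U_i$
\State Let the \emph{level} of a vertex be the largest $i$ such that it lies in $U_i$
\ForAll{edges $\{u,v\}$ of the stream}
    \If{$u$ and $v$ have different levels}
        \State Mark the one with the lower level
    \ElsIf{neither $u$ nor $v$ is marked}
        \State Store $\{u,v\}$, and give up if more than $3\beta nK$ edges are stored
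    \EndIf
\EndFor
\State Output an MIS of the stored graph induced on the unmarked vertices
\end{algorithmic}
\caption{One-pass algorithm for $\RS_{n,\beta}$}
\label{algo:upper}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Consider Algorithm~\ref{algo:upper}.

\paragraph*{Correctness.} Suppose that the algorithm does not give up. Every edge between two vertices that are never marked is stored. So the output is an MIS of the subgraph of the input induced on those vertices. Each marked vertex has a neighbour of higher level, and is therefore within distance $\beta-1$ of an unmarked vertex. Thus the output is a $\beta$-ruling set.

\paragraph*{Cost.} Consider the run with no limit on the number of stored edges. A vertex lies in $U_i$ with probability $K^{1-2^{i-1}}$. Let $i<\beta$, and condition on $U_i$ and on a vertex $v$ having level $i$. Each neighbour of $v$ in $U_i$ lies in $U_{i+1}$ independently with probability $K^{-2^{i-1}}$, and the first such neighbour in the stream marks $v$. So at most $K^{2^{i-1}}$ edges are stored at $v$ in expectation, and at most $nK$ at level $i$ in total. At level $\beta$, the expected number of pairs is at most $n^2K^{2-2^\beta}=nK$. By Markov's inequality, the algorithm gives up with probability at most $1/3$. It always uses $O(\beta nK\log n)$ bits.
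\end{proof}

\subsection{A protocol for $\beta$ players}

\begin{proof}[Proof of Observation~\ref{obs:few}]
Let $I_0=[n]$. Player $j$ computes an MIS $I_j$ of the graph that her own edges induce on $I_{j-1}$, and passes it on as an $n$-bit string. The final set $I_\beta$ contains no edge of any player. Every vertex of $I_{j-1}$ is within distance $1$ of $I_j$, so every vertex of the graph is within distance $\beta$ of $I_\beta$.
\end{proof}

\end{document}
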